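\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Short proofs for blocking plane curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve over $\F_q$ is blocking if its rational points meet every rational line. Asgarli, Ghioca, and Yip proved that an irreducible curve of low degree is never blocking, and that smooth blocking curves of degree at most $4p^{3/4}+1$ exist over $\F_p$ for infinitely many primes $p$. We give simpler proofs of both results. The first takes a few lines from the Hasse--Weil bound. For the second, we replace character sums and the Bombieri--Vinogradov theorem by two union bounds. The resulting construction works over every large finite field and lowers the degree to $O(\sqrt{q\log q})$.
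\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\F_q$ be a finite field of order $q$. The letter $p$ is reserved for primes, and $\log$ is the natural logarithm. A \emph{blocking set} is a subset of $\bP^2(\F_q)$ having a point on each $\F_q$-line. A plane curve $C$ over $\F_q$ is \emph{blocking} if $C(\F_q)$ is such a set, and \emph{nontrivially blocking} if, in addition, each $\F_q$-line has an $\F_q$-point outside $C$. These curves were introduced by Asgarli, Ghioca, and Yip \cite{AGY23}, who studied the following problem.

\begin{question}\label{quest:degree}
How small can the degree of an irreducible, or smooth, nontrivially blocking curve over $\F_q$ be?
\end{question}

The main results of \cite{AGY23} are a lower bound and an upper bound for this degree. Our purpose is to prove both more simply, with no loss in their statements. We start with the lower bound, which is \cite[Theorem 1.2]{AGY23}.

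\begin{thm}\label{thm:low-degree}
If $d\geq 4$ and $q\geq (d-1)^2(d-2)^4$, then no irreducible plane curve of degree $d$ over $\F_q$ is blocking.
\end{thm}

The proof in \cite{AGY23}, which refines \cite[Proposition 2.1]{AG23}, combines the Hasse--Weil bound with an incidence count. We keep these two ingredients. The simplification is that, in the variable $w=q/(|C(\F_q)|-1)$, the subsequent estimates reduce to the fact that $w(1-w)$ decreases for $w\geq 1/2$.

The upper bound \cite[Theorems 1.6 and 1.7]{AGY23} has a considerably deeper proof, and here we take a different route. The curves in \cite{AGY23} are built from the $r$-th powers in $\F_p$, where $r\mid p-1$. Weil's character sum estimate shows that they are blocking when $p>r^4$, and primes for which $p-1$ has a divisor of the required size are then found using the Bombieri--Vinogradov theorem and the Brun--Titchmarsh inequality. We use a random grid in place of the power residues, and none of these tools is needed. For the rest of the paper, set
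$$
m=\big\lceil \sqrt{2q\log q}\,\big\rceil,
$$
and note that $6\leq m<q$ whenever $q\geq 7$.

\begin{thm}\label{thm:irreducible}
Let $q\geq 7$. Every integer $d>m$ is the degree of a geometrically irreducible nontrivially blocking curve over $\F_q$.
\end{thm}

\begin{thm}\label{thm:smooth}
Let $q\geq 7$. Every integer $d$ with $2m<d\leq q/4$ is the degree of a smooth nontrivially blocking curve over $\F_q$.
\end{thm}

Over prime fields, these theorems give the following.

\begin{cor}\label{cor:three-quarters}
\leavevmode
\begin{enumerate}
\item For every prime $p\geq 7$, geometrically irreducible nontrivially blocking curves over $\F_p$ exist in all degrees $d\geq 4p^{3/4}+1$.
\item Fix $0<\theta<1/2$ and $A>0$. For every sufficiently large prime $p$, smooth nontrivially blocking curves over $\F_p$ exist in all degrees $d$ with
$$
\frac{p^{1-\theta}}{2A}+1\leq d\leq \frac{2p^{1-\theta}}{A}+1.
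$$
\end{enumerate}
\end{cor}

Theorem 1.6 of \cite{AGY23} is part (1) for infinitely many $p$. Theorem 1.7 of \cite{AGY23} is part (2) for infinitely many $p$ and some $d$ in the interval, under the restriction $\theta\leq 1/4$ (and $A\leq 1/2$ when $\theta=1/4$). Moreover, Theorems~\ref{thm:irreducible} and~\ref{thm:smooth} reach the degree $p^{1/2+\varepsilon}$ that is predicted heuristically in the introduction of \cite{AGY23}. On the other hand, the curves in \cite{AGY23} have explicit equations, while ours involve random choices. We do not revisit the results of that paper on special degrees, such as cubics and quartics.

Our construction draws on several known ideas. Random blocking sets appear in the work of Erd\H{o}s, Silverman, and Stein \cite{ESS83}. Lemma~\ref{lem:grid} is an instance of the standard covering argument (see \cite{S74}), which was used in \cite{AGY25} to block all lines by a union of $O(\log q)$ curves. Eisenstein's criterion is also the source of irreducibility in \cite{AGY23}. It is classical that the singularities of a curve with separated variables come from common critical values, and the separate treatment of points of small and large degree in Lemma~\ref{lem:critical} is modelled on Poonen's closed point sieve \cite{P04}. No result from these papers is assumed below.

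\subsection*{Structure of the paper} Section~\ref{sect:prelims} recalls the Hasse--Weil bound and proves two probabilistic lemmas. Theorem~\ref{thm:low-degree} is proved in Section~\ref{sect:low-degree}. In Section~\ref{sect:constructions}, we study the curves $yf(x)=g(y)$ and deduce Theorem~\ref{thm:irreducible}, Theorem~\ref{thm:smooth}, and Corollary~\ref{cor:three-quarters}.

\section{Preliminaries and two lemmata}\label{sect:prelims}

The first subsection is needed only in Section~\ref{sect:low-degree}, and the other two only in Section~\ref{sect:constructions}.

\subsection{The Hasse--Weil bound} We use the version of Aubry and Perret \cite[Corollary 2.5]{AP96}, which allows singularities: a geometrically irreducible plane curve $C$ of degree $d$ over $\F_q$ satisfies
\begin{equation}\label{eq:weil}
|C(\F_q)|\leq q+1+(d-1)(d-2)\sqrt{q}.
\end{equation}

\subsection{Blocking grids} For $S,T\subseteq \F_q$, put
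$$
B(S,T)=\{[1:0:0],[0:1:0]\}\cup\{[s:t:1] \ | \ s\in S,\ t\in T\}.
$$

\begin{lem}\label{lem:grid}
For any $T\subseteq\F_q$ with $|T|\geq m$, there is $S\subseteq \F_q$ with $|S|=m$ such that $B(S,T)$ is a blocking set.
\end{lem}

\begin{proof}
The $\F_q$-lines avoiding $[1:0:0]$ and $[0:1:0]$ are the $q(q-1)$ lines $x=ay+bz$ with $a\neq 0$. Such a line is blocked when $S$ meets $aT+b$, a set of size at least $m$. Choose $m$ elements of $\F_q$ independently and uniformly at random. They all miss $aT+b$ with probability at most
$$
(1-m/q)^m\leq \exp(-m^2/q)\leq q^{-2}.
$$
Since $q(q-1)<q^2$, some choice blocks all these lines. Take for $S$ any set of size $m$ containing the chosen elements.
\end{proof}

\subsection{Critical values} A \emph{critical value} of $f\in\F_q[x]$ is an element $f(\alpha)$, where $\alpha\in\overline{\F_q}$ and $f'(\alpha)=0$. By the \emph{degree} of $\alpha$ we mean $[\F_q(\alpha):\F_q]$, and by \emph{Frobenius} the map $\alpha\mapsto\alpha^q$. The next lemma is used only to obtain smoothness.

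\begin{lem}\label{lem:critical}
Let $q\geq 7$ and $2m\leq n\leq q/4-1$. Let $V$ be a Frobenius-stable set of at most $n$ nonzero elements of $\overline{\F_q}$. Then every $h\in\F_q[x]$ of degree $m$ has a multiple $f\in\F_q[x]$ of degree $n$ with no critical value in $V$.
\end{lem}

\begin{proof}
Let $f=\lambda hu$, where $\lambda\in\F_q^*$ and the monic polynomial $u\in\F_q[x]$ of degree $n-m$ are chosen independently and uniformly at random. Call $\alpha\in\overline{\F_q}$ \emph{bad} if $f'(\alpha)=0$ and $f(\alpha)\in V$. As $0\notin V$, a root of $h$ is never bad.

Suppose that $\alpha$ has degree $e\leq n/4$ and minimal polynomial $\pi$, and that $h(\alpha)\neq 0$. The $\F_q$-linear map
$$
\F_q[x]/(\pi^2)\to \F_{q^e}\times\F_{q^e},\qquad r\mapsto \big((hr)(\alpha),\,(hr)'(\alpha)\big)
$$
is injective, because a polynomial in $\F_q[x]$ with a multiple root at $\alpha$ is divisible by $\pi^2$. Both sides have $q^{2e}$ elements, so it is bijective. Since $2e\leq n-m$, the polynomial $\lambda u$ is uniformly distributed modulo $\pi^2$. Hence $(f(\alpha),f'(\alpha))$ is uniformly distributed, and $\alpha$ is bad with probability at most $nq^{-2e}$. Thus, the probability that some element of degree at most $n/4$ is bad is at most
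$$
\sum_{e\geq 1}q^e\cdot nq^{-2e}=\frac{n}{q-1}.
$$
Taking $\alpha\in\F_q$ with $h(\alpha)\neq 0$, which is possible as $m<q$, we also see that $f'$ is the zero polynomial with probability at most $1/q$.

Now fix $u$ with $(hu)'\neq 0$. The roots of $f'$ do not depend on $\lambda$, and since $\deg f'<n$, those of degree greater than $n/4$ form at most three Frobenius orbits. If one element of an orbit is bad, then all of them are. For a representative $\alpha$ of an orbit, at most $n$ values of $\lambda$ satisfy $\lambda h(\alpha)u(\alpha)\in V$, again because $0\notin V$. So at most $3n$ values of $\lambda$ give a bad element of degree greater than $n/4$.

Altogether, a bad element exists with probability at most
\[
\frac{n}{q-1}+\frac1q+\frac{3n}{q-1}<\frac{4n+1}{q-1}<1. \qedhere
\]
\end{proof}

\section{Irreducible curves of low degree miss a line}\label{sect:low-degree}

\begin{proof}[Proof of Theorem~\ref{thm:low-degree}]
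Suppose that $C$ is an irreducible blocking curve of degree $d$, and write $|C(\F_q)|=M+1$. Each point blocks $q+1$ of the $q^2+q+1$ lines, so $M\geq q$.

If $C$ had several components over $\overline{\F_q}$, they would be conjugate and each would contain $C(\F_q)$. B\'ezout's theorem would then give $M+1\leq (d/2)^2<q$. So $C$ is geometrically irreducible. By \eqref{eq:weil} and the hypothesis $\sqrt q\geq (d-1)(d-2)^2$, we have $M\leq q+q/(d-2)$, that is,
\begin{equation}\label{eq:w}
w:=\frac{q}{M}\geq\frac{d-2}{d-1}>\frac12.
\end{equation}

Let $n_L$ be the number of points of $C(\F_q)$ on the $\F_q$-line $L$. Then $n_L\geq 1$ by assumption, and $n_L\leq d$ since $L$ is not a component of $C$. Counting ordered pairs of distinct points of $C(\F_q)$ gives
$$
M(M+1)=\sum_L n_L(n_L-1)\leq d\sum_L(n_L-1)=d\big((q+1)(M+1)-(q^2+q+1)\big).
$$
The right side equals $dq(M-q)+dM$. Dividing by $M^2$ and using \eqref{eq:w}, we get
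$$
1-\frac{d-1}{M}\leq d\,w(1-w)\leq \frac{d(d-2)}{(d-1)^2}=1-\frac{1}{(d-1)^2}.
$$
Hence $q\leq M\leq (d-1)^3<(d-1)^2(d-2)^4$, a contradiction.
\end{proof}

\section{Constructions of blocking curves through a grid}\label{sect:constructions}

Both existence theorems come from a single family of curves.

\begin{prop}\label{prop:family}
Let $S,T\subseteq\F_q$ be nonempty sets such that $B(S,T)$ is a blocking set. Let $f$ and $g$ be polynomials over $\F_q$ of the same degree $n\geq 2$. Assume that $f$ vanishes on $S$ but not on all of $\F_q$, and that $g$ vanishes on $T$ but not at $0$. Then the projective closure $C$ of the affine curve
$$
yf(x)=g(y)
$$
is a geometrically irreducible nontrivially blocking curve of degree $n+1$, with no singular point on the line $z=0$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the leading coefficients of $f$ and $g$. The curve $C$ is defined by the form
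$$
F(x,y,z)=yz^nf(x/z)-z^{n+1}g(y/z).
$$
As $F(x,y,0)=ax^ny$, its points on $z=0$ are $[1:0:0]$ and $[0:1:0]$. Both are smooth, since $F_y(1,0,0)=a$ and $F_z(0,1,0)=-b$. The affine equation holds on $S\times T$, so $C$ contains $B(S,T)$ and is blocking.

View $yf(x)-g(y)$ as a polynomial in $x$ over $\overline{\F_q}[y]$. Its leading coefficient is $ay$, and $y$ divides every coefficient except the constant term. It is therefore primitive, and it is irreducible by Eisenstein's criterion applied to the reversed polynomial.

Finally, suppose that all the $\F_q$-points of an $\F_q$-line $L$ lie on $C$. Since $g(0)\neq 0$, the line $y=0$ meets $C$ only at $[1:0:0]$, so $L$ passes through this point. The lines $y=0$ and $z=0$ each contain at most two points of $C$, so $L$ is given by $y=cz$ with $c\in\F_q^*$. But then $f$ takes the constant value $g(c)/c$ on $\F_q$, contrary to the assumption on $f$.
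\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Choose $T\subseteq\F_q^*$ of size $m$, and let $S$ be given by Lemma~\ref{lem:grid}. Since $d-1\geq m$, there are polynomials $f$ and $g$ over $\F_q$ of degree $d-1$ whose sets of roots are exactly $S$ and $T$ (repeat a root if necessary). As $S\neq\F_q$ and $0\notin T$, Proposition~\ref{prop:family} applies.
\end{proof}

To make the curve smooth, we choose $g$ first and then let Lemma~\ref{lem:critical} supply $f$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $n=d-1$, so that $2m\leq n\leq q/4-1$. Choose $T\subseteq\F_q^*$ of size $n$, and let $S$ be given by Lemma~\ref{lem:grid}. Define
$$
h(x)=\prod_{s\in S}(x-s),\qquad g(y)=\prod_{t\in T}(y-t),\qquad V=\{g'(\beta) \ | \ \beta\in\overline{\F_q},\ \beta g'(\beta)=g(\beta)\}.
$$
The polynomial $yg'(y)-g(y)$ has degree at most $n$ and nonzero constant term, so $|V|\leq n$. The set $V$ is Frobenius-stable, and $0\notin V$ because $g$ has no multiple root. By Lemma~\ref{lem:critical}, some multiple $f$ of $h$ of degree $n$ has no critical value in $V$. Since $n<q$, the polynomial $f$ does not vanish on all of $\F_q$.

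By Proposition~\ref{prop:family}, it remains to show that $yf(x)=g(y)$ has no affine singular point. Such a point $(\alpha,\beta)$ over $\overline{\F_q}$ would satisfy
$$
\beta f(\alpha)=g(\beta),\qquad \beta f'(\alpha)=0,\qquad f(\alpha)=g'(\beta).
$$
The first equation and $g(0)\neq 0$ force $\beta\neq 0$, so $f'(\alpha)=0$. The first and third equations give $\beta g'(\beta)=g(\beta)$. Thus $f(\alpha)=g'(\beta)$ is a critical value of $f$ lying in $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three-quarters}]
Take $q=p$. Since $\sqrt{2p\log p}<4p^{3/4}$, every integer $d\geq 4p^{3/4}+1$ exceeds $m$, and Theorem~\ref{thm:irreducible} gives (1). Since $1/2<1-\theta<1$, for large $p$ the interval in (2) contains integers and lies inside $(2m,p/4]$, and Theorem~\ref{thm:smooth} gives (2).
\end{proof}

\end{document}
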